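\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\two}{\mathbf{2}+\mathbf{2}}

\begin{document}
\title[Reconstruction in the narrow sense]{Reconstruction of quantum stochastic processes in the narrow sense on causal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quantum stochastic process, Causal correlation kernels, Local commutativity, Interval orders, Covariant dilations.}

\begin{abstract}
Belavkin's reconstruction theorem realizes a system of causally ordered correlation kernels by projection-valued measures which are normalized, and commute at causally independent points, only on certain subspaces. We determine how far these two restrictions can be removed. On an arbitrary causal set, every such system is realized by normalized measures which commute at all independent points with nested futures. At no other independent pair does commutativity follow from the axioms. For scalar kernels the realization is unitarily covariant under any given symmetry group, and a cancellative semigroup can replace the group exactly when it satisfies the Ore condition. Consequently a fully local reconstruction theorem holds precisely on the interval orders. On Minkowski space there is a regular, continuously Poincar\'e covariant system whose realizations violate commutativity at every spacelike pair. Outside the class of interval orders, the existence of a local realization is undecidable even for four measurements with a fixed number of outcomes. It is guaranteed, however, when the energy spectrum is not the whole line.
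\end{abstract}

\maketitle

\section{Introduction}

In the sense of Accardi, Frigerio and Lewis \cite{AFL}, a quantum stochastic process (QSP) is a family of unital representations $\pi_t$, $t\in T$, on one Hilbert space, together with a state. Such a process \emph{in the narrow sense} can be recovered from its correlations in all orders of the times. Successive measurements involve only the chronological order, which is why Lindblad \cite{Lin} and Belavkin \cite{Bel} took the causally ordered kernels as the primary object. Belavkin's fundamental theorem \cite[Theorem 3]{Bel} builds an operator model from these kernels on any causally ordered set $T$, covariantly under a semigroup of symmetries.

That model is weaker than a narrow process in two respects. The sure event at $t$ is represented by a projector which need not be the identity. Moreover, the operators at causally independent points are only known to commute on a subspace depending on the points. Thus the theorem does not say whether its axioms describe ordinary quantum systems, with normalized observables obeying local commutativity.

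Later realization theorems for channels with memory, quantum combs and process tensors \cite{KW,CDP,MSPM,NG} concern linearly ordered time, as does the recent approximation of continuous processes by Hamiltonian ones \cite{FWEW}. For Markov semigroups, the question of normalization is the difference between the weak flows of Bhat and Parthasarathy \cite{BP} and the unital dilations of Sauvageot \cite{Sau}; see also \cite{Gae}. On partial orders, the closest result known to us is that of Dowker and Sorkin \cite{DS}. They obtain commuting event operators from a decoherence functional under the additional hypothesis that the events in question add nothing to the Hilbert space of their past. For bipartite channels, it is known that one-way no-signalling implies a realization with one-way communication \cite{ESW}, whereas two-way no-signalling does not imply a local realization \cite{BGNP}.

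The present paper has three main results. First, on an arbitrary $T$ we strengthen Belavkin's model to a \emph{normalized}, unitarily covariant one, in which $\pi_t$ and $\pi_{t'}$ commute on the whole space whenever $t,t'$ are independent and have nested futures (Theorem \ref{main}). Second, we show that this list of pairs cannot be enlarged on any $T$: a single covariant kernel excludes commutativity at all the other independent pairs (Theorem \ref{sharp}). Third, we deduce that the axioms characterize local quantum processes \emph{if and only if $T$ is an interval order}. On every other $T$ they allow probabilities almost perfectly distinguishable from those of all local processes, and no decidable extra axiom removes the discrepancy (Theorem \ref{dich}).

The covariance assertion needs two hypotheses. Both are void in the absence of symmetries, and also for scalar kernels with a symmetry group. In the last section we show that neither can be dropped, and we treat uniqueness and the spectrum condition.

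Several ingredients are borrowed. The canonical model of Lemma \ref{canon} is Belavkin's. Completing a measurement by a fixed outcome on the complement of its support is a familiar device, which we replace by a tensor construction that respects symmetries. Our counterexamples to locality encode the box of Popescu and Rohrlich \cite{PR} in a causal kernel, much as boxes are encoded in channels in \cite{BGNP,MSN}. They are spread over space--time by means of factorizable representations of current groups \cite{Ara}.

\section{Processes in the Wide and in the Narrow Sense}

1. Let $T$ be a partially ordered set. A preordered set is treated, as in \cite{Bel}, through its factor-set. Incomparable points are called \emph{independent}, written $t\bowtie t'$. The complement of the future of $t$ is
\[
N_t=\{u\in T: u\not> t\}.
\]
A \emph{copy of} $\two$ consists of four points with $t_1<t_3$, $t_2<t_4$ and no other comparabilities. The sets $N_{t_1},N_{t_2}$ are incomparable under inclusion exactly when $t_1,t_2$ are the lower points of such a copy: take $t_3\in N_{t_2}\setminus N_{t_1}$ and $t_4\in N_{t_1}\setminus N_{t_2}$. An order without copies of $\two$ is an \emph{interval order} \cite{Fis}. Examples are linear orders, Galilean causality, and any family of time intervals ordered by complete precedence.

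Each $t$ carries a nonempty set $\E_t$ of outcomes and a $\sigma$-semiring $\cB_t$ of events. This is a family of subsets which contains $\emptyset$ and $\E_t$, is closed under the product $BB'=B\cap B'$, and in which every member belongs to a countable partition of $\E_t$ by members. Disjoint unions are written as sums.

A semigroup $S$ with unit acts on $T$ so that $st\le st'\Leftrightarrow t\le t'$. It also acts on the disjoint union of the $\E_t$, mapping $\E_t$ bijectively onto $\E_{st}$ and $\cB_t$ onto $\cB_{st}$. Bijectivity is automatic for groups; for semigroups it is a restriction not made in \cite{Bel}. We call an independent pair $t,t'$ \emph{nested} if $N_{st}$ and $N_{st'}$ are comparable under inclusion for every $s\in S$. For a group this simply says that one of the two futures contains the other. All independent pairs are nested if and only if $T$ is an interval order.

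2. A \emph{history} is a function $b(t)\in\cB_t$ with finite support $\{t:b(t)\ne\E_t\}$. Let $\fB(D)$ be the set of histories supported in $D$, let $\fB=\fB(T)$, and let $e$ be the history with empty support. For $B\in\cB_t$, the history $bB$ is obtained by replacing $b(t)$ with $b(t)B$. The history $sb\in\fB(sT)$ is given by $(sb)(st)=s(b(t))$. Let $\cK\neq0$ be a Hilbert space with a unitary representation $U$ of $S$.

\begin{definition}
A wide process is a kernel $\kappa$ on $\fB\times\fB$, with values in the bounded operators on $\cK$, such that:
\begin{enumerate}
\item[(W1)] $\sum_{i,j}(\zeta_i|\kappa(b_i,b_j)\zeta_j)\ge0$ for finite families $b_i\in\fB$, $\zeta_i\in\cK$;
\item[(W2)] $\kappa(e,e)=1$;
\item[(W3)] $\kappa(bB,bB)=\sum_m\kappa(bB^m,bB^m)$ weakly, if $b\in\fB(N_t)$ and $B=\sum_mB^m$ is a countable partition in $\cB_t$;
\item[(W4)] $\kappa(bB,b')=\kappa(b,b'B)$ for $b,b'\in\fB(N_t)$, $B\in\cB_t$.
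\end{enumerate}
It is scalar if $\cK=\C$, and covariant if
\begin{enumerate}
\item[(W5)] $U_s^*\kappa(sb,sb')U_s=\kappa(b,b')$ for all $s\in S$, $b,b'\in\fB$.
\end{enumerate}
\end{definition}

For a maximal antichain $l$ put $T_l=\{t:t\le u\text{ for some }u\in l\}$. A finite set lies in $N_t$ exactly when it lies in some $T_l$ with $t\in l$. Hence the above are the axioms $1^0$--$5^0$ of \cite[Definition 3]{Bel}. We do not need the further requirement made there that $\kappa$ commute with given algebras on $\cK$.

By a \emph{representation} of $\cB_t$ we mean a multiplicative, strongly $\sigma$-additive map into the orthoprojectors of a Hilbert space. It is \emph{normalized} if it sends $\E_t$ to $\I$. An enumeration $u_1,\dots,u_n$ of a finite subset of $T$ is \emph{chronological} if $u_i<u_j$ implies $i<j$.

\begin{definition}
A narrow process is a family of normalized representations $\pi_t$ of $\cB_t$ on a Hilbert space $\cH\supseteq\cK$ such that, for each history $b$, the operator
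\[
F(b)=\pi_{u_n}(b(u_n))\cdots\pi_{u_1}(b(u_1))\big|\cK
\]
is the same for all chronological enumerations of the support of $b$. It is a narrow realization of $\kappa$ if $\kappa(b,b')=F(b)^*F(b')$. It is local if $\pi_t$ and $\pi_{t'}$ commute whenever $t\bowtie t'$. It is (unitarily) covariant if there is an isometric (unitary) representation $V$ of $S$ on $\cH$ with
\[
V_s|\cK=U_s,\qquad V_s\pi_t(B)=\pi_{st}(sB)V_s .
\]
\end{definition}

The condition on $F$ is void on a linear order. It is automatic when the representations commute at independent points, because any two chronological enumerations are connected by transpositions of adjacent independent points. In the scalar case we write $\cK=\C\xi$ with $\|\xi\|=1$.

If $b\in\fB(N_t)$, then $t$ can be enumerated last. Therefore
\begin{equation}\label{last}
\pi_t(B)F(b)=F(bB),\qquad b\in\fB(N_t),\quad B\in\cB_t .
\end{equation}
It follows that the kernel of a narrow process satisfies (W1)--(W4). Covariance gives $V_sF(b)=F(sb)U_s$, and hence (W5).

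3. We recall the core of Belavkin's construction, with a proof. By (W1) and (W2) there is a Kolmogorov decomposition $\kappa(b,b')=F_\kappa(b)^*F_\kappa(b')$ in a Hilbert space $\cH_\kappa\supseteq\cK$ spanned by the vectors $F_\kappa(b)\zeta$, where $F_\kappa(e)$ is the inclusion. Let $\cH_\kappa(D)$ be the closed span of those vectors with $b\in\fB(D)$.

\begin{lemma}\label{canon}
There are representations $\rho_t$ of $\cB_t$ on $\cH_\kappa$ such that $\rho_t(\E_t)$ is the projector onto $\cH_\kappa(N_t)$ and
\begin{equation}\label{rho}
\rho_t(B)F_\kappa(b)=F_\kappa(bB),\qquad b\in\fB(N_t).
\end{equation}
If $S$ is a group and $\kappa$ is covariant, then $V_s^\kappa F_\kappa(b)=F_\kappa(sb)U_s$ defines a unitary representation with $V^\kappa_s\rho_t(B)=\rho_{st}(sB)V^\kappa_s$.
\end{lemma}

\begin{proof}
For $h=\sum_i F_\kappa(b_i)\zeta_i$ with $b_i\in\fB(N_t)$, put $h_B=\sum_iF_\kappa(b_iB)\zeta_i$. By (W4), $\|h_B\|^2=(h|h_B)$, so $\|h_B\|\le\|h\|$. Thus $h\mapsto h_B$ is well defined, and it is symmetric, idempotent and multiplicative in $B$. Extend it by continuity to $\cH_\kappa(N_t)$, and by zero on the complement. Axiom (W3) gives $\rho_t(\emptyset)=0$. It also shows that, for $B=\sum_m B^m$, the projector $\rho_t(B)-\sum_m\rho_t(B^m)$ annihilates the vectors spanning $\cH_\kappa(N_t)$, so that it is zero. Finally, $V^\kappa_s$ is isometric by (W5) and has the inverse $V^\kappa_{s^{-1}}$. The intertwining relation follows from $sN_t=N_{st}$ and (\ref{rho}).
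\end{proof}

Every narrow realization contains $\cH_\kappa$, through the isometry $F_\kappa(b)\zeta\mapsto F(b)\zeta$. By (\ref{last}), $\pi_t$ agrees with $\rho_t$ on $\cH_\kappa(N_t)$, and in the covariant case $V$ extends $V^\kappa$. So a narrow realization is a dilation of Belavkin's canonical process, and the assertions of his theorem about that subprocess are unaffected.

We call $\kappa$ \emph{regular} if $\bigcap_l\cH_\kappa(T_l)=\cK$. This is the condition of regularity at the origin in \cite{Bel}. For a topological group $S$, we call $\kappa$ \emph{continuous} if $V^\kappa$ is strongly continuous.

\section{Existence and Reconstruction of Narrow QSP}

An \emph{Ore semigroup} is a cancellative semigroup with $Ss\cap Ss'\ne\emptyset$ for all $s,s'$. All groups and all commutative cancellative semigroups are of this kind.

A \emph{reference} is a scalar wide process $\kappa_0$ over the same events with $\kappa_0(sb,sb')=\kappa_0(b,b')$. A covariant scalar process is its own reference. If $\dim\cK<\infty$, the normalized trace of a covariant $\kappa$ is a reference. Any probability measures $\nu_t$ on $\E_t$ with $\nu_{st}(sB)=\nu_t(B)$ give the reference
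\begin{equation}\label{ref}
\kappa_0(b,b')=\prod_t\nu_t(b(t)b'(t)).
\end{equation}
Such measures exist if $S$ is a group and the stabilizer of each $t$ preserves some probability measure on $\E_t$. In particular they exist if $S$ is trivial.

\begin{theorem}\label{main}
Let $T$ be an arbitrary partially ordered set, $S$ an Ore semigroup, and $\kappa$ a covariant wide process. Let $\kappa_0$ be a reference; one always exists if $\dim\cK<\infty$ or if $S$ is trivial. Then $\kappa$ has a unitarily covariant narrow realization in which
\[
[\pi_t(B),\pi_{t'}(B')]=0,\qquad B\in\cB_t,\quad B'\in\cB_{t'},
\]
for every nested pair $t,t'$. If $T$ is an interval order, this realization is local.

If $S$ is a group, the realization has the following further properties.
\begin{enumerate}
\item[(a)] Its Hilbert space is separable if $\cH_\kappa$ and $\cH_{\kappa_0}$ are, and $V$ is strongly continuous if $\kappa$ and $\kappa_0$ are continuous.
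\item[(b)] If $T$ is an interval order and $\kappa,\kappa_0$ are regular, then $\bigcap_l\overline{\mathcal A_l\cK}=\cK$. Here $\mathcal A_l$ is the algebra spanned by the products, in any order, of the $\pi_t(B)$ with $t\in T_l$, and the bar denotes closed linear span.
\end{enumerate}
\end{theorem}

The proof occupies the rest of this section. In its first four stages $S$ is a group.

1. \textbf{Commutation in the canonical process.} Let $t\bowtie t'$. Both points belong to $D=N_t\cap N_{t'}$. By (\ref{rho}), the subspace $\cH_\kappa(D)$ is invariant under $\rho_t(B)$ and $\rho_{t'}(B')$, and
\begin{equation}\label{comm}
\rho_t(B)\rho_{t'}(B')F_\kappa(b)=F_\kappa(bBB')=\rho_{t'}(B')\rho_t(B)F_\kappa(b),\qquad b\in\fB(D).
\end{equation}
Since the operators are selfadjoint, $\cH_\kappa(D)^\perp$ is invariant too. If the pair is nested, say $D=N_t$, then $\rho_t(B)$ vanishes on $\cH_\kappa(D)^\perp$. Thus $\rho_t(B)$ and $\rho_{t'}(B')$ commute on all of $\cH_\kappa$, including the cases $B=\E_t$ and $B'=\E_{t'}$. The same is true for $\kappa_0$.

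2. \textbf{Construction of the normalized representations.} Let $\xi_0\in\cH_{\kappa_0}$ be the initial vector of the reference. Form the infinite tensor product
\[
\cH=\cH_\kappa\otimes\cH_{\kappa_0}\otimes\cH_{\kappa_0}\otimes\cdots
\]
with respect to $\xi_0$, and number its factors $0,1,2,\dots$. We identify $h\in\cH_\kappa$ with $h\otimes\xi_0\otimes\xi_0\otimes\cdots$. Let $\rho^{(n)}_t$ be the canonical representation acting in the $n$th factor. Put $R^{(0)}_t=\I$ and
\begin{equation}\label{pi}
R_t^{(n)}=\prod_{m<n}\bigl(\I-\rho_t^{(m)}(\E_t)\bigr),\qquad
\pi_t(B)=\sum_{n=0}^\infty R_t^{(n)}\rho_t^{(n)}(B).
\end{equation}
Thus the outcome is read in the first factor in which the canonical measurement is defined.

The $n$th term of the series is a representation of $\cB_t$ with unit $R^{(n)}_t-R^{(n+1)}_t$. These units are mutually orthogonal. Hence the series converges strongly to a representation with unit $\I-\lim_nR^{(n)}_t$. Since $\xi_0\in\cH_{\kappa_0}(N_t)$, for $n\ge1$ the projector $R^{(n+1)}_t$ annihilates every product vector whose $n$th factor is $\xi_0$. Product vectors with almost all factors equal to $\xi_0$ are total. Therefore $R^{(n)}_t\to0$ strongly, and $\pi_t(\E_t)=\I$.

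For a nested pair, each $\rho^{(n)}_t(B)$ commutes with each $\rho^{(m)}_{t'}(B')$. This is obvious for $m\ne n$ and is stage 1 for $m=n$. By (\ref{pi}), $\pi_t$ commutes with $\pi_{t'}$.

3. \textbf{The kernel and the symmetries.} On $\cH_\kappa(N_t)\subseteq\cH$ only the term $n=0$ of (\ref{pi}) survives. So $\pi_t(B)F_\kappa(b)=F_\kappa(bB)$ for $b\in\fB(N_t)$. In a chronological enumeration, $u_1,\dots,u_{i-1}$ belong to $N_{u_i}$. By induction on $i$, every chronological product gives $F(b)=F_\kappa(b)$. Thus $\pi$ is a narrow realization of $\kappa$.

The operators $V_s^{\kappa_0}$, defined with the trivial representation on $\C\xi_0$, fix $\xi_0$. Hence
\[
V_s=V^\kappa_s\otimes V^{\kappa_0}_s\otimes V^{\kappa_0}_s\otimes\cdots
\]
is a unitary representation extending $U$. By Lemma \ref{canon} it intertwines the series for $\pi_t(B)$ and $\pi_{st}(sB)$ term by term. Separability and strong continuity can be checked on product vectors with almost all factors equal to $\xi_0$. This gives (a).

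4. \textbf{The remote past.} Let $T$ be an interval order and $l$ a maximal antichain. We claim that
\begin{equation}\label{cut}
t\in l\ \Rightarrow\ T_l\subseteq N_t,\qquad\qquad t<u\in l\ \Rightarrow\ N_t\subseteq T_l .
\end{equation}
The first implication is clear. For the second, let $v\notin T_l$. By maximality, $v>u'$ for some $u'\in l$. The point $u$ is in the future of $t$ but not in that of $u'$. Hence the future of $t$ contains that of $u'$, and $v\notin N_t$.

It follows that $\cH_\kappa(T_l)$ is invariant under $\rho_t$ for every $t\in T_l$. In the first case of (\ref{cut}) this is due to (\ref{rho}). In the second case the subspace contains the range of $\rho_t(\E_t)$. Let $P_l$ and $P_l^0$ project onto $\cH_\kappa(T_l)$ and $\cH_{\kappa_0}(T_l)$. Then
\[
\hat P_l=P_l\otimes P^0_l\otimes P^0_l\otimes\cdots
\]
commutes with $\mathcal A_l$, so its range contains $\mathcal A_l\cK$.

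The sets $T_l$ form a chain. Indeed, if $T_l\not\subseteq T_{l'}$, then some $u\in l$ exceeds some $t\in l'$, and (\ref{cut}) gives $T_{l'}\subseteq N_t\subseteq T_l$. By regularity, $P_l$ and $P^0_l$ decrease along this chain to the projectors onto $\cK$ and $\C\xi_0$. Testing on product vectors, we see that $\hat P_l$ decreases to the projector onto $\cK$. This proves (b).

5. \textbf{Passage to Ore semigroups.} By Ore's theorem \cite[\S1.10]{CP}, $S$ embeds in a group of fractions $G=S^{-1}S$, and homomorphisms from $S$ into groups extend to $G$. In particular $U$ extends. Every finite subset of $G$ is carried into $S$ by left multiplication by some element of $S$. Also,
\begin{equation}\label{ore}
\text{for all }h,h'\in G\text{ there are }r,r'\in S\text{ with }rh=r'h'.
\end{equation}

Let $S$ act by injections on a set $Z$. Identify $(g,z)$ and $(g',z')$ in $G\times Z$ when $(hg)z=(hg')z'$, where $h$ is chosen so that $hg,hg'\in S$. By (\ref{ore}) and injectivity this condition does not depend on $h$, so it is an equivalence relation. The quotient $\tilde Z$ is a $G$-set, and $z\mapsto(1,z)$ embeds $Z$ in it $S$-equivariantly. Every finite subset of $\tilde Z$ is carried into $Z$ by an element of $S$.

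Apply this to $T$ and to the disjoint union of the $\E_t$. We obtain $\tilde T\supseteq T$ and outcome sets over $\tilde T$. Those over $T$ are unchanged, because the maps $\E_t\to\E_{st}$ are bijective. Put
\[
t\le t'\Leftrightarrow ht\le ht',\qquad \cB_t=h^{-1}\cB_{ht},\qquad
\tilde\kappa(b,b')=U_h^*\kappa(hb,hb')U_h ,
\]
where $h\in G$ carries the finitely many points involved into $T$. By (\ref{ore}) and (W5), these definitions do not depend on $h$. Hence they extend the given data and are $G$-covariant. Each instance of (W1)--(W4) involves finitely many points, so $\tilde\kappa$ is a wide process. The reference extends in the same way.

A nested pair $t,t'\in T$ stays nested in $\tilde T$. Otherwise it would be the lower pair of a copy of $\two$ in $\tilde T$. Some $s\in S$ would carry that copy into $T$, making $N_{st}$ and $N_{st'}$ incomparable. It remains to apply stages 1--3 to $\tilde\kappa$ and to restrict the family $(\pi_t)$ to $T$. Theorem \ref{main} is proved. \qed

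\medskip
If the measures in (\ref{ref}) are point masses at $x_t$, then $\cH_{\kappa_0}=\C$. For a group $S$ the realization then acts on $\cH_\kappa$ itself, which is the smallest possible space, and (\ref{pi}) becomes
\begin{equation}\label{dirac}
\pi_t(B)=\rho_t(B)+1_B(x_t)\bigl(\I-\rho_t(\E_t)\bigr).
\end{equation}
The tensor factors are needed when there is no equivariant choice of outcomes.

\section{Limits of Local Commutativity}

1. We begin with a process on $\two$. On $\R^8$, with orthonormal basis $|x,y,z\rangle$ indexed by $\Z_2^3$, consider the orthogonal involutions
\begin{align*}
w_1|x,y,z\rangle&=|x+1,y,z+y\rangle,& w_3|x,y,z\rangle&=(-1)^z|x,y,z\rangle,\\
w_2|x,y,z\rangle&=|x,y+1,z\rangle,& w_4|x,y,z\rangle&=(-1)^{z+xy}|x,y,z\rangle .
\end{align*}
They satisfy $[w_1,w_4]=[w_2,w_3]=[w_3,w_4]=0$. For the unit vectors $v_{xy}=(|x,y,0\rangle+|x,y,1\rangle)/\sqrt2$ we have
\begin{equation}\label{v}
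w_1v_{xy}=v_{x+1,y},\qquad w_2v_{xy}=v_{x,y+1},\qquad w_4v_{xy}=(-1)^{xy}w_3v_{xy}.
\end{equation}
Call a word $w$ in these letters \emph{admissible} if no $w_1$ stands to the left of a $w_3$ and no $w_2$ stands to the left of a $w_4$. In such a word all the letters $w_3,w_4$ can be moved to the left end. If $w_i$ occurs $n_i$ times, it follows that
\begin{equation}\label{word}
wv_{00}=w_3^{n_3}w_4^{n_4}v_{n_1n_2}.
\end{equation}
So the spectral measures of the $w_i$ on $\C^8$, with $\xi=v_{00}$, form a narrow process.

Here $\cH_\kappa(N_{t_1})=\cH_\kappa(N_{t_2})=\C^8$, whereas $\cH_\kappa(N_{t_1}\cap N_{t_2})$ has dimension four. Thus the identity $P^*_j\wedge P^*_{j'}=P^*_{j\cup j'}$ for independent $j,j'$, mentioned in the third stage of the proof of \cite[Theorem 3]{Bel}, does not hold in general. We have made no use of it.

2. The next lemma places copies of this example throughout $T$.

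\begin{lemma}\label{current}
Let a group $G$ act on $T$ by order automorphisms and on a measure space $(Q,m)$ by measure preserving maps. For each $t$ let $Q_1(t),\dots,Q_4(t)$ be disjoint measurable sets such that $gQ_i(t)=Q_i(gt)$ and
\begin{equation}\label{Q}
Q_i(t)\cap Q_{i+2}(u)\ne\emptyset\ \Rightarrow\ t<u,\qquad i=1,2.
\end{equation}
Then there is a covariant scalar wide process $\kappa$, over suitable $\sigma$-algebras, with the following property. Let $t_1,\dots,t_4$ be a copy of $\two$ such that $\bigcap_iQ_i(t_i)$ contains a set $W$ with $0<m(W)<\infty$. Then $\pi_{t_1}$ and $\pi_{t_2}$ fail to commute in every narrow realization of the restriction of $\kappa$ to these four points.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the group of measurable maps $\gamma:Q\to O(8)$ which take finitely many values and equal $1$ outside a set of finite measure. Define $f_\gamma\in L^2(Q,m;\R^8)$ by $f_\gamma(q)=\gamma(q)v_{00}-v_{00}$. The Gaussian kernel on a real Hilbert space is positive definite, and $\|f_\gamma-f_{\gamma'}\|$ is invariant under left multiplication in $\Gamma$. Hence there is a unitary representation $\lambda$ of $\Gamma$ with a cyclic vector $\xi$ such that
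\begin{equation}\label{gauss}
(\lambda(\gamma)\xi|\lambda(\gamma')\xi)=\exp\bigl(-\tfrac12\|f_\gamma-f_{\gamma'}\|^2\bigr).
\end{equation}
In particular, $\lambda(\gamma)\xi$ depends only on $f_\gamma$. The group $G$ acts unitarily by $V_g\lambda(\gamma)\xi=\lambda(\gamma\circ g^{-1})\xi$.

Let $J_t$ be the set of pairs $(i,W)$ with $W\subseteq Q_i(t)$ of finite measure. Let $w_i^W\in\Gamma$ equal $w_i$ on $W$ and $1$ elsewhere. Since the $Q_i(t)$ are disjoint, the selfadjoint unitaries $\lambda(w_i^W)$, $(i,W)\in J_t$, commute. Take $\E_t=\{\pm1\}^{J_t}$ with the product $\sigma$-algebra, and represent it by their joint spectral measure. This family is covariant for the action on outcomes induced by $(i,W)\mapsto(i,gW)$.

We check that it is a narrow process. A monomial in the coordinates of $\E_t$ is represented by some $\lambda(\gamma_t)$, where $\gamma_t(q)\in\{1,w_i\}$ on $Q_i(t)$ and $\gamma_t(q)=1$ outside these four sets. For a chronological enumeration, (\ref{Q}) shows that each word $\gamma_{u_n}(q)\cdots\gamma_{u_1}(q)$ is admissible. By (\ref{word}), the vector $\lambda(\gamma_{u_n}\cdots\gamma_{u_1})\xi$ does not depend on the enumeration. By linearity the same holds for cylinder events. The products are $\sigma$-additive in each event separately, so the equality extends, one argument at a time, to all measurable events. Let $\kappa$ be the kernel of this process.

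Now consider any narrow realization $\pi$ on $t_1,\dots,t_4$, with initial vector again denoted by $\xi$. Let $a_i$ be the integral of the coordinate $(i,W)$ with respect to $\pi_{t_i}$. For $x,y\in\{0,1\}$, independence of the enumeration gives
\[
\eta_{xy}:=a_1^xa_2^y\xi=a_2^ya_1^x\xi,\qquad a_1a_4\eta_{0y}=a_4\eta_{1y},\qquad a_2a_3\eta_{x0}=a_3\eta_{x1}.
\]
The norm of $a_3\eta_{xy}-a_4\eta_{xy}$ is determined by $\kappa$. By (\ref{v}) and (\ref{gauss}), its square is $2-2e^{-2xy\,m(W)}$, which vanishes unless $x=y=1$. Consequently
\begin{align*}
a_1a_2a_3\xi&=a_1a_3\eta_{01}=a_1a_4\eta_{01}=a_4\eta_{11},\\
a_2a_1a_3\xi&=a_2a_1a_4\xi=a_2a_4\eta_{10}=a_2a_3\eta_{10}=a_3\eta_{11}.
\end{align*}
Thus $\|[a_1,a_2]a_3\xi\|^2=2-2e^{-2m(W)}>0$.
\end{proof}

\begin{theorem}\label{sharp}
{\rm(a)} Let an Ore semigroup $S$ act on a partially ordered set $T$. There is a covariant scalar wide process on $T$ such that, in each of its unitarily covariant narrow realizations, $\pi_t$ and $\pi_{t'}$ fail to commute for every independent pair which is not nested. If $S$ is a group, this holds in all narrow realizations.

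{\rm(b)} On Minkowski space $\R^{1+d}$, $d\ge1$, there is a regular scalar wide process with separable $\cH_\kappa$, covariant and continuous under the orthochronous Poincar\'e group, with the following property. In every narrow realization of its restriction to an open region, $\pi_t$ and $\pi_{t'}$ fail to commute for every spacelike pair $t,t'$ in that region.
\end{theorem}

\begin{proof}
(a) Let $G$ and $\tilde T$ be as in stage 5. Let $Q$ be the set of all copies $q=(q_1,\dots,q_4)$ of $\two$ in $\tilde T$, with counting measure, and put $Q_i(t)=\{q:q_i=t\}$. Apply Lemma \ref{current} and restrict the process to $T$. If $t\bowtie t'$ is not nested, then for some $s$ the points $st,st'$ are the lower points of a copy $q$ in $T$. Taking $W=\{q\}$, we see that $\pi_{st}$ and $\pi_{st'}$ do not commute. Conjugation by the unitary $V_s$ transfers this to $t,t'$. For a group one can take $s=1$.

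(b) Let $Q$ be the set of pairs $(r,r')$ of space--time points, with Lebesgue measure. Put
\begin{align*}
Q_1(t)&=\{t<r,\ t\bowtie r'\},& Q_3(t)&=\{t>r,\ t\bowtie r'\},\\
Q_2(t)&=\{t\bowtie r,\ t<r'\},& Q_4(t)&=\{t\bowtie r,\ t>r'\}.
\end{align*}
These Borel sets satisfy the hypotheses of Lemma \ref{current}. Given $t_1\bowtie t_2$ in an open region, let $t_3,t_4$ be their translates by a small positive time. These points lie in the region, and the double cones $[t_1,t_3]$ and $[t_2,t_4]$ are spacelike to each other. The product of their interiors can serve as $W$.

Separability and continuity follow from (\ref{gauss}), since the Poincar\'e group acts strongly continuously on the separable space $L^2(Q;\R^8)$.

To prove regularity, let $h\in\bigcap_l\cH_\kappa(T_l)$, and let $\gamma\in\Gamma$ have bounded support. Choose $z$ with $z<r$ and $z<r'$ for all $(r,r')$ in that support. The hyperboloid $l$ at proper time $1$ in the past of $z$ is an antichain. It is maximal because it meets every line parallel to the time axis. For $t\in T_l$ the sets $Q_i(t)$ miss the support of $\gamma$. So $h$ lies in the closed span of vectors $\lambda(\gamma')\xi$ with $f_{\gamma'}\perp f_\gamma$, and (\ref{gauss}) gives
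\[
(h|\lambda(\gamma)\xi)=(h|\xi)(\xi|\lambda(\gamma)\xi).
\]
These vectors $\lambda(\gamma)\xi$ are total, so $h\in\C\xi$.
\end{proof}

3. The obstruction is already present in the probabilities $\mu(b)=\kappa(b,b)$. By an \emph{experiment} we mean a choice of finite partitions of $\E_t$ at finitely many points. For a scalar process, (W2) and (W3) make $\mu$ a probability distribution on the results of each experiment.

\begin{theorem}\label{dich}
For a partially ordered set $T$ the following are equivalent:
\begin{enumerate}
\item[(i)] $T$ is an interval order;
\item[(ii)] every wide process on $T$ has a local narrow realization;
\item[(iii)] every scalar wide process on $T$ with two outcomes at each point has the same probabilities $\mu$ as some local narrow process.
\end{enumerate}
Suppose that these conditions fail, and fix a copy of $\two$ in $T$. Consider scalar processes with finitely many outcomes at its four points and one outcome elsewhere.
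\begin{enumerate}
\item[(a)] For every $\varepsilon>0$ there is such a wide process which differs from each local narrow process, in some experiment, by more than $1-\varepsilon$ in the probability of an event.
\item[(b)] There is a fixed $n$ such that no algorithm decides whether such a wide process, with $n$ outcomes at each of the four points and with algebraic values, has a local narrow realization.
\end{enumerate}
\end{theorem}

Part (b) rests on the following theorem of Fu, Miller and Slofstra \cite[Theorem 1.1]{FMS}. Call an array $p$ a \emph{commuting-operator correlation} if
\begin{equation}\label{qc}
p(\alpha,\beta|x,y)=(\psi|M^x_\alpha L^y_\beta\psi)
\end{equation}
for a unit vector $\psi$ and projective measurements $M^x,L^y$ with $[M^x_\alpha,L^y_\beta]=0$. For every sufficiently large fixed $n$, it is undecidable whether an array of real algebraic numbers, with each index taking $n$ values, is such a correlation. For part (a) we use the game and the type of estimate studied by Bavarian and Shor \cite{BS}.

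\begin{proof}
Theorem \ref{main} with trivial $S$ gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is obvious. For the rest, fix a copy $t_1,\dots,t_4$ of $\two$ and abbreviate the subscript $t_i$ to $i$.

Let $X,Y$ be finite abelian groups. Let $p(\alpha,\beta|x,y)$, $x\in X$, $y\in Y$, be probability distributions on $\Z_n\times\Z_n$ which are \emph{no-signalling}: the marginal of $\beta$ does not depend on $x$, nor that of $\alpha$ on $y$. Take the dual groups $\E_1=\hat X$, $\E_2=\hat Y$, and $\E_3=\E_4=\Z_n$. For $B\subseteq\hat X$ write $1_B(\chi)=\sum_xc_B(x)\chi(x)$, and similarly for $\hat Y$. For $b=(B_1,\dots,B_4)$ and $b'=(B'_1,\dots,B'_4)$ set
\begin{equation}\label{kp}
\kappa_p(b,b')=\sum_{x,y}\overline{c_{B_1}(x)c_{B_2}(y)}\,c_{B'_1}(x)c_{B'_2}(y)\;p(B_3B'_3\times B_4B'_4|x,y).
\end{equation}
At the other points of $T$, multiply by a deterministic kernel of the form (\ref{ref}).

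Axioms (W1) and (W2) are clear, and so are (W3) and (W4) at all points except $t_1,t_2$. If $b,b'\in\fB(N_{t_1})$, then $B_3=B_3'=\Z_n$, so the last factor in (\ref{kp}) does not depend on $x$. By Parseval's identity the sum over $x$ gives $|B_1B'_1|/|X|$. This implies (W3) and (W4) at $t_1$. The point $t_2$ is symmetric. Hence $\kappa_p$ is a wide process.

For subgroups $X_0\subseteq X$ and $Y_0\subseteq Y$, consider the experiment which partitions $\E_1,\E_2$ into cosets of their annihilators and $\E_3,\E_4$ into points. There are $|X_0|$ such cosets $C\subseteq\hat X$, and $|c_C|=|X_0|^{-1}1_{X_0}$ for each of them. Under $\kappa_p$, therefore, the outcomes at $t_3,t_4$ have the distribution
\begin{equation}\label{avg}
\frac1{|X_0||Y_0|}\sum_{x\in X_0,\ y\in Y_0}p(\alpha,\beta|x,y).
\end{equation}
In a local narrow process their distribution is $(\xi|K_\alpha K'_\beta\xi)$, where
\[
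K_\alpha=\sum_C\pi_1(C)\pi_3(\{\alpha\})\pi_1(C)
\]
and $K'_\beta$ is defined similarly from $\pi_2,\pi_4$. Put $\omega=e^{2\pi i/n}$. The operator $\sum_\alpha\omega^{j\alpha}K_\alpha$ is the block diagonal part of a unitary, hence a contraction, and likewise for $K'$. So in a local process the expectations have the form
\begin{equation}\label{vec}
\mathbb E\,\omega^{j(\alpha+\beta)}=\bigl(h_j(X_0)\big|h'_j(Y_0)\bigr),\qquad \|h_j(X_0)\|,\ \|h'_j(Y_0)\|\le1 .
\end{equation}

To prove (iii)$\Rightarrow$(i), take $n=2$ and $X=Y=\Z_2$, and let $p$ be uniform on $\alpha+\beta=xy$. By (\ref{avg}), $\mathbb E(-1)^{\alpha+\beta}$ equals $1$ if $X_0$ or $Y_0$ is trivial, and equals $1/2$ if neither is. In (\ref{vec}), the three values $1$ force
\[
h_1(X)=h'_1(0)=h_1(0)=h'_1(Y)
\]
to be a unit vector. The fourth value would then also be $1$. So no local process has these probabilities.

For (a), let $n$ be prime and $X=Y=\Z_n^2$. Put $\phi(x_1,x_2)=x_2/x_1$ if $x_1\ne0$, and $\phi=0$ otherwise. Let $p$ be uniform on $\alpha+\beta=\phi(x)\phi(y)$. For $k,k'\in\Z_n$, take as $X_0,Y_0$ the lines through $0$ of slopes $k,k'$. By (\ref{avg}), the event $\alpha+\beta=kk'$ has probability at least $(1-1/n)^2$. In a local process, its probability averaged over $k,k'$ is
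\[
n^{-3}\sum_{j,k,k'}\omega^{-jkk'}\bigl(h_j(k)\big|h'_j(k')\bigr)\le n^{-1}+n^{-1/2},
\]
because the matrix $(\omega^{-jkk'})_{k,k'}$ has norm $\sqrt n$ for $j\ne0$. Taking $n$ large proves (a).

For (b), take $X=Y=\Z_n$. We show that $\kappa_p$ has a local narrow realization if and only if $p$ has the form (\ref{qc}). Given such a realization, put
\[
u_x=\sum_\chi\chi(x)\pi_1(\{\chi\}),\qquad u'_y=\sum_\chi\chi(y)\pi_2(\{\chi\}).
\]
Fourier inversion in (\ref{kp}) gives $p(\alpha,\beta|x,y)=\|\pi_3(\{\alpha\})\pi_4(\{\beta\})u_xu'_y\xi\|^2$. By locality this is (\ref{qc}), with $M^x_\alpha=u_x^*\pi_3(\{\alpha\})u_x$ and $L^y_\beta=(u'_y)^*\pi_4(\{\beta\})u'_y$.

Conversely, suppose that (\ref{qc}) holds on a Hilbert space $\mathcal L$. On $\ell^2(X)\otimes\ell^2(Y)\otimes\mathcal L$ take $\xi=\delta_0\otimes\delta_0\otimes\psi$. Let $\pi_1,\pi_2$ be the spectral measures of the translations in the first two factors, and put
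\[
\pi_3(\{\alpha\})=\sum_x|x\rangle\langle x|\otimes1\otimes M^x_\alpha,\qquad
\pi_4(\{\beta\})=\sum_y1\otimes|y\rangle\langle y|\otimes L^y_\beta .
\]
This process is local, and
\[
F(b)\xi=\sum_{x,y}c_{B_1}(x)c_{B_2}(y)\,\delta_x\otimes\delta_y\otimes M^x(B_3)L^y(B_4)\psi .
\]
So its kernel is $\kappa_p$.

Every array (\ref{qc}) is a no-signalling family of distributions. For algebraic $p$ this last property is decidable, and the values of $\kappa_p$ are algebraic and computable from $p$. An algorithm as in (b) would therefore contradict the theorem of \cite{FMS}.
\end{proof}

In particular, on these orders no finite list of polynomial equations and inequalities with algebraic coefficients can be added to (W1)--(W4) so as to characterize local processes, even for fixed outcome sets.

\section{Uniqueness and Symmetries of Narrow QSP}

1. Call two narrow realizations \emph{equivalent} if their restrictions to the invariant subspaces generated by $\cK$ are intertwined by a unitary which is the identity on $\cK$.

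\begin{theorem}\label{uniq}
{\rm(a)} All narrow realizations of a wide process $\kappa$ are equivalent if and only if $\cH_\kappa(N_t)=\cH_\kappa$ for every $t$ with $\cB_t\ne\{\emptyset,\E_t\}$.

{\rm(b)} Let $\kappa$ be covariant and continuous under a one-parameter group $(s_\tau)_{\tau\in\R}$. Assume that for all $t,u\in T$ we have $s_\tau u\in N_t$ for all sufficiently negative $\tau$. If the spectrum of the generator of $V^\kappa$ is not all of $\R$, then $(\rho_t)$ is a local narrow realization of $\kappa$, and every narrow realization is equivalent to it.
\end{theorem}

\begin{proof}
(a) If the condition holds, then in every narrow realization $\cH_\kappa$ is invariant, and $\pi_t=\rho_t$ on it for each nontrivial $\cB_t$. If the condition fails at $t$, take an event $B\ne\emptyset,\E_t$. Use (\ref{dirac}) once with $x_t\in B$ and once with $x_t\notin B$. An equivalence would fix all the vectors $F_\kappa(b)\zeta$, and so would be the identity of $\cH_\kappa$. But the two operators $\pi_t(B)$ differ.

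(b) We use the analyticity argument of Reeh and Schlieder \cite{RS}. Let $t,t'\in T$, and let $h\in\cH_\kappa$ be orthogonal to $\cH_\kappa(N_t\cap N_{t'})$. The function
\[
\tau\mapsto(h|V^\kappa_{s_\tau}F_\kappa(b)\zeta)=(h|F_\kappa(s_\tau b)U_{s_\tau}\zeta)
\]
vanishes on a half-line. It is the Fourier transform of a finite complex measure supported in the spectrum. By the theorem of F. and M. Riesz, a nonzero measure whose transform vanishes on a half-line is equivalent to Lebesgue measure. Our measure vanishes on an interval, so it is zero. Taking $\tau=0$ and varying $b,\zeta$ gives $h=0$.

Thus $\cH_\kappa(N_t\cap N_{t'})=\cH_\kappa$ for all $t,t'$. Hence the $\rho_t$ are normalized, and they commute at independent points by (\ref{comm}), as in \cite{DS}. They realize $\kappa$ by (\ref{rho}), and uniqueness follows from (a).
\end{proof}

Part (b) applies, for example, to processes of positive energy observed along a family of parallel timelike lines in Minkowski space. Already two such lines fail to form an interval order.

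2. It remains to justify the two hypotheses on symmetries in Theorem \ref{main}.

\begin{theorem}\label{sym}
{\rm(a)} Let $S$ be a cancellative semigroup with unit. Every $S$-covariant scalar wide process on every interval order has a covariant narrow realization if and only if $S$ is an Ore semigroup.

{\rm(b)} For $S=\Z$ there is a covariant wide process on a two-point chain, with $\dim\cK=\infty$, which has no covariant narrow realization.
\end{theorem}

\begin{proof}
(a) Sufficiency is contained in Theorem \ref{main}. Suppose that $Sr_+\cap Sr_-=\emptyset$, and put $J=Sr_+\cup Sr_-$. On
\[
T=(J\times\{0\})\cup(S\times\{1,2\})
\]
let $(r,i)<(r',j)$ mean $i<j$. This is an interval order. The semigroup acts by $s(r,i)=(sr,i)$, and acts trivially on the outcomes $\pm1$.

Let $\sigma_x,\sigma_z$ be the Pauli matrices, and let $v$ be a unit vector with $\sigma_zv=v$. On $\bigotimes_{r\in S}(\C^2,v)$, with $\xi=\bigotimes v$, let the observable $a_{r,i}$ act in the factor $r$. Take it to be $\sigma_x$ for $i=0,2$. For $i=1$, take $\sigma_z$ if $r\in Sr_-$ and the identity otherwise. This is a local narrow process, and its kernel $\kappa$ is a product over $r$.

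The kernel is invariant. For $r\in J$, the factors at $r$ and $sr$ are identical. For $r\notin J$, only the levels $1,2$ occur, and their kernel does not depend on the choice of $a_{r,1}$ because $\sigma_zv=v$.

In any narrow realization of $\kappa$, denote the observables by the same letters and put $\theta(r)=(a_{r,2}\xi|a_{r,1}a_{r,2}\xi)$. For $r\in J$ the kernel forces $a_{r,2}\xi=a_{r,0}\xi$. Hence $\theta(r)=(a_{r,0}\xi|a_{r,1}a_{r,0}\xi)$ is a chronological correlation, and $\theta(r_\pm)=\pm1$. Covariance would give $\theta(r_+)=\theta(1)=\theta(r_-)$, a contradiction.

(b) Let $\Z$ act trivially on $T=\{1<2\}$, by translations on $\E_1=\Z$, and by shifts on $\E_2=\{\pm1\}^\Z$. Equip $\E_2$ with the symmetric product measure. Let $\cK\subset L^2(\E_2)$ be the closed span of the coordinates $\epsilon_n$, with $U_s\epsilon_n=\epsilon_{n+s}$. Put
\[
F(B_1,B_2)\zeta=1_{B_2}\sum_{n\in B_1}(\epsilon_n|\zeta)\epsilon_n\in L^2(\E_2).
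\]
Then $\kappa(b,b')=F(b)^*F(b')$ satisfies (W1)--(W5), and $V^\kappa$ is a restriction of the shift. The invariant unit vector $h=\epsilon_0\cdot\epsilon_0=1$ belongs to $\cH_\kappa$. In a covariant narrow realization, $B\mapsto(h|\pi_1(B)h)$ would be a translation invariant probability measure on $\Z$. No such measure exists.
\end{proof}

3. These results separate the roles of the two weakenings in Belavkin's definition. In the absence of symmetries, normalization can always be restored, at the price of uniqueness. Local commutativity can be restored for Galilean causality and for every other interval order. For Einsteinian causality it is an additional physical assumption. It does not follow from the axioms for causal kernels, even together with Poincar\'e covariance, continuity and regularity.

\end{document}
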